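\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}{Example}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\F{\mathcal{F}}
\def\Q{\mathcal{Q}}
\def\K{\mathcal{K}}
\def\NN{\mathcal{N}}
\def\un{\mathbf{1}}
\def\po{P_\omega}

\title{Sign changes of additive functionals of Sinai's walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random walk in random environment, Sinai's walk, running average, sign changes, persistence, large deviations.}

\begin{document}

\begin{abstract}
Let $K_N$ be the number of sign changes, up to time $N$, of the running average of Sinai's walk, or more generally of $\sum_{k\le n}f(S_k)$ for a large class of functions $f$. We prove the 1998 conjecture of Fisher, Le Doussal and Monthus on the annealed probability that $K_N\approx g\log\log N$ for $g\le 1/3$, and we show that the corresponding exponent vanishes for every $g\ge1/3$. Almost surely $K_N\sim\frac13\log\log N$, and the fluctuations are Gaussian. When the environment has a Riemann integrable density, upper deviations have probability $(\log\log N)^{-1+o(1)}$, and the mean of $K_N$ is equivalent to $\log\log N$, three times the almost sure value.
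\end{abstract}

\maketitle

\section{Introduction}

Let $\omega=(\omega_x)_{x\in\Z}$ be an i.i.d.\ family with values in $(0,1)$. Under the \emph{quenched law} $\po$, the walk $(S_n)_{n\in\N}$ starts from $0$ and moves from $x$ to $x+1$ with probability $\omega_x$, and to $x-1$ otherwise. Averaging over $\omega$ gives the \emph{annealed law} $\P$, with expectation $\E$. We put $\xi_x:=\log\frac{1-\omega_x}{\omega_x}$ and assume throughout that, for some constant $\kappa$,
\begin{equation}\label{H1}
|\xi_0|\le\kappa\ \text{ a.s.},\qquad \E\xi_0=0,\qquad \E\xi_0^2>0 .
\end{equation}
This is \emph{Sinai's walk}. It is recurrent (Solomon \cite{Sol}), and $S_n$ is of order $\log^2n$ (Sinai \cite{Si82}); see Zeitouni \cite{Z} for background.

We fix a function $f:\Z\to\R$ such that
\begin{equation}\label{H2}
f(0)=0,\qquad \pm f(\pm x)\ge1\ \text{ for }x\ge1,\qquad |f(x)|\le\exp(|x|^{o(1)})\ \text{ as }|x|\to\infty,
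\end{equation}
and we study the additive functional $A_n:=\sum_{k=0}^nf(S_k)$ through its \emph{number of sign changes}
\[
K_N:=\#\big\{1\le n<N:\ \un_{\{A_n>0\}}\ne\un_{\{A_{n+1}>0\}}\big\}.
\]
Write $\log_2N:=\log\log N$, and for $g\ge0$,
\[
I(g):=g\log\Big(2g\big(g+\sqrt{g^2+5/4}\big)\Big)+\frac32-g-\sqrt{g^2+5/4}.
\]
This function equals $\frac{3-\sqrt5}2$ at $0$, and its only zero is $1/3$.

Fisher, Le Doussal and Monthus obtained $I$ by a renormalization argument. It describes the sign changes of an ``effective dynamics'', in which the walker is replaced by the bottom of the valley containing the origin. They conjectured that for the true walk, with $f(x)=x$ and $g\le1/3$, the probability of $g\log_2N$ sign changes also decays like $(\log N)^{-I(g)}$. See the lines following equation (5) of \cite{FLM}, where $I=2\overline\theta_1$, and Section IV of \cite{LMF}. They expected larger values of $g$ to be governed by rare valleys with two almost equal minima on opposite sides of the origin. Our main result proves the conjecture and gives the exponent for all $g$.

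\begin{theo}\label{T1}
Assume \eqref{H1} and \eqref{H2}. Let $g>0$, and let $k_N$ be integers such that $k_N/\log_2N\to g$. Then, as $N\to\infty$,
\[
\P(K_N=k_N)=\frac1{(\log N)^{I(g\wedge\frac13)+o(1)}},
\]
and the same estimate holds for $\P(K_N\le k_N)$.
\end{theo}

In particular, $K_N/\log_2N$ satisfies a large deviation principle on $[0,\infty)$ with speed $\log_2N$ and rate function $I(g\wedge\frac13)$. This function vanishes on a half-line, so it does not determine the typical value of $K_N$. That value is given by our second result.

\begin{theo}\label{T2}
Assume \eqref{H1} and \eqref{H2}. Then $K_N/\log_2N\to1/3$ $\P$-almost surely, and under $\P$,
\[
\frac{K_N-\frac13\log_2N}{\sqrt{\log_2N}}
\]
converges in law to a centered Gaussian variable of variance $7/27$.
\end{theo}

Our third result measures the effect of the rare valleys.

\begin{theo}\label{T3}
Assume \eqref{H1}, \eqref{H2}, and that $\xi_0$ has a bounded, Riemann integrable density. Then
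\[
\E K_N\sim\log_2N,
\]
and for every $g>1/3$,
\[
\P(K_N\ge g\log_2N)=\frac1{(\log_2N)^{1+o(1)}}.
\]
\end{theo}

Thus two thirds of the mean come from an event of vanishing probability, and this proportion depends neither on $f$ nor on the density. Some assumption of this kind is needed: for certain laws with three atoms, $\E K_N$ grows at least like a power of $N$ (Remark \ref{Ratoms}). We do not determine the factor $(\log_2N)^{o(1)}$.

Two rigorous works are close to ours. Cheliotis \cite{Ch} solved the effective dynamics for a Brownian potential. He proved a law of large numbers with limit $1/3$, and a large deviation principle with rate $I$ on all of $[0,\infty)$. These are statements about the environment alone, and Theorem \ref{T1} shows that half of the second one fails for the walk. For the walk itself, Devulder \cite{D} proved under \eqref{H1} and \eqref{H2} that
\[
\P(A_n>0\ \ \forall\,1\le n\le N)=(\log N)^{-I(0)+o(1)},
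\]
which is the endpoint $g=0$ of the conjecture. To our knowledge, even the order of magnitude of $K_N$ had not been established. Surveys on persistence, and on its generalizations in physics, are \cite{AS} and \cite{BMS}.

\begin{ex}
For $f(x)=x$, the theorems describe the sign changes of the running average $\frac1n\sum_{k\le n}S_k$.
\end{ex}

\begin{ex}
For $f(x)=\mathrm{sgn}(x)$, $K_N$ counts the changes of lead between the occupation times of the two half-lines.
\end{ex}

As in \cite{D}, we isolate configurations of the potential that force the behavior of the walk. We need no Brownian approximation, and the results of \cite{Ch} and \cite{D} are not used. Observing an additive functional at the returns to the origin is a classical idea; see Sinai \cite{Si92} and Berger, B\'ethencourt and Tardif \cite{BBT}. The mean is computed by integrating over the single variable $\xi_0$, in the manner of Kac's counting formula \cite{Kac}.

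Section \ref{S2} introduces a sequence of record wells of the potential and relates it to the walk. Section \ref{S3} contains the upper bound of Theorem \ref{T1} and the proof of Theorem \ref{T2}. The lower bound of Theorem \ref{T1} is proved in Section \ref{S4}, and Theorem \ref{T3} in Section \ref{S5}. Two technical lemmas are postponed to Section \ref{S6}. The letters $c$ and $C$ stand for positive constants that may change from line to line, and from now on $\lambda:=\log_2N$.

\section{Preliminaries}\label{S2}

\subsection{Potential}
Define $V$ by $V(0)=0$ and $V(x)-V(x-1)=\xi_x$. We call $\{x,x+1\}$ the \emph{edge} $x$. The walk is reversible, with conductance $e^{-V(x)}$ on this edge. The edges $x\ge0$ form the side $+$, and the edges $x\le-1$ the side $-$. On each side, the words \emph{first}, \emph{before} and \emph{beyond} refer to the outward order. We denote by $m(x)$ the maximum of $V$, and by $R_x$ the sum of $e^V$, over the edges of the side of $x$ up to and including $x$. For $s=\pm$ and $m\ge\kappa$, let
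\begin{align*}
r^s(m)&:=\text{the first edge of side $s$ at which }V>m,\\
D^s(m)&:=-\min\{V(x):x\text{ is on side $s$, strictly before }r^s(m)\}.
\end{align*}

Let $W$ be a random walk from $0$ with steps distributed as $\xi_0$, or as $-\xi_0$. For $a,b\ge0$, optional stopping gives
\begin{equation}\label{ruin}
\frac a{a+b+\kappa}\le\P(W\text{ exceeds $b$ before going below }-a)\le\frac{a+\kappa}{a+b+\kappa}.
\end{equation}
Conditioning on the first step shows that this probability is at least $c/b$ when $a=0$ and $b\ge1$. The central limit theorem, applied to disjoint blocks, gives for $Y\ge1$
\begin{equation}\label{conf}
\P\Big(\max_{[0,B]}W-\min_{[0,B]}W\le Y\Big)\le2e^{-cB/Y^2}.
\end{equation}

\subsection{Clock and local times}
We mark the successive excursions of $S$ from $0$ with the points of a Poisson process of rate $1/\omega_0$, independent of $S$ given $\omega$. Let $\NN(t)$ be the total length of the excursions marked in $[0,t]$, and let $L_x(t)$ be the number of times they cross the edge $x$ outwards. Put $w(x):=f(x)+f(x+1)$, so that $w\ge1$ on side $+$ and $w\le-1$ on side $-$. Then
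\[
\NN(t)=2\sum_xL_x(t),\qquad Z(t):=A_{\NN(t)}=\sum_xw(x)L_x(t).
\]
Set $\K(t):=K_{\NN(t)}$. The sequence $A$ is monotone during each excursion. Hence, after the first excursion, $\K$ increases by one exactly when $\un_{\{Z>0\}}$ changes.

By the usual formula for exit probabilities \cite[(2.1.4)]{Z}, under $\po$,
\begin{equation}\label{CP}
\begin{gathered}
L_x\text{ is a compound Poisson process of rate }1/R_x,\\
\text{with jumps geometric on $\{1,2,\dots\}$ of mean }R_xe^{-V(x)}.
\end{gathered}
\end{equation}
So $L_x(t)$ has mean $te^{-V(x)}$, and its variance is at most $2R_x/t$ times the square of its mean. We call $T_x$ the first jump time of $L_x$.

For large $Y$, put $\delta:=Y^{1/100}$ and $B:=\lceil Y^3\rceil$. Let $\Q(Y)$ be the event that the oscillation of $V$ exceeds $Y$ on both $[0,B]$ and $[-B,-1]$, and that for all edges $x,x'\in[-B,B]$:
\begin{itemize}
\item[(Q1)] $|\log T_x-m(x)|<\delta$;
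\item[(Q2)] $e^{-\delta/2}\le L_x(t)e^{V(x)}/t\le e^{\delta/2}$ for all $t\ge T_x$;
\item[(Q3)] if $x'$ is beyond $x$, and $V\le m(x)-\delta$ on the edges after $x$ up to $x'$, then $T_{x'}=T_x$.
\end{itemize}

\begin{lemma}\label{LQ}
For large $Y$, $\P(\Q(Y)^c)\le e^{-\delta/10}$.
\end{lemma}

The proof is in Section \ref{S6}. We write $\Q_h$ for the intersection of the events $\Q(2^j)$ over $2^j\ge h$. Then $\P(\Q_h^c)$ decays faster than any power of $h$.

By \eqref{H2}, $\sum_{|x|\le2B}|w(x)|\le e^{\delta/2}$ for large $Y$. Together with (Q2), this gives the following rule on $\Q(Y)$.

\smallskip\noindent\textbf{Sign rule.} \emph{Let $b\in[-B,B]$ be an edge of side $s$ with $T_b\le t$. If every edge $x$ of side $-s$ with $T_x\le t$ lies in $[-B,B]$ and satisfies $V(x)\ge V(b)+2\delta$, then $sZ(t)>0$.}

\smallskip\noindent Indeed, side $-s$ contributes at most $te^{-V(b)-\delta}<L_b(t)$ in absolute value.

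\subsection{Record wells}
Fix a large number $h$. We define levels $m_i$, depths $d_i$, ranges $G_i$, sides $s_i$ and margins $\gamma_i$, which depend on the environment only. For all $i\ge0$,
\[
d_i:=\max\big(D^+(m_i),D^-(m_i)\big),\qquad G_i:=m_i+d_i,\qquad\gamma_{i+1}:=\sqrt{G_i}.
\]
We start with $m_0:=h$, $\gamma_0:=\sqrt h$, and a side $s_0$ at which $d_0$ is attained. Given $m_i$, let $\beta^s$ be the value of $m(x)$ at the first edge $x$ of side $s$ with $V(x)<-d_i$. Note that $\beta^s>m_i$. Put $\beta:=\min(\beta^+,\beta^-)$, let $s_{i+1}$ be a side attaining this minimum, and set
\[
m_{i+1}:=\beta+\gamma_{i+1}.
\]
Ties are decided in favor of $+$. In words, we raise the level until a deeper well becomes accessible, and then we add a margin. The sequence $(\gamma_i)$ is nondecreasing, and $G_{i+1}\ge G_i+1$.

Let $\F_i$ be generated by the interval $[r^-(m_i),r^+(m_i)]$ and the restriction of $V$ to it. Whether this interval equals $[l,r]$ depends only on $V|_{[l,r]}$. So, given $\F_i$, the increments of $V$ outside it are i.i.d.\ with their original law.

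\begin{deff}\label{Dclean}
Write $s=s_{i+1}$ and $\gamma=\gamma_{i+1}$. Step $i+1$ is \emph{clean} if:
\begin{itemize}
\item[(a)] $V\ge-d_i+\gamma$ between $r^{-s}(m_i)$ and $r^{-s}(m_{i+1})$;
\item[(b)] starting from the first edge $x^*$ beyond $r^s(m_i)$ with $V<-d_i+\gamma$, the potential goes below $-d_i-\gamma$, at an edge $b^*$, before it exceeds $m_i-\gamma$;
\item[(c)] $D^s(m_{i+1})=D^s(\beta)$ and $G_{i+1}\le G_i^2$.
\end{itemize}
State $i$ is \emph{firm} if
\[
D^{s_i}(m_i-\gamma_i)=d_i,\qquad D^{-s_i}(m_i)\le d_i-\gamma_i,\qquad G_i\le\gamma_i^4 .
\]
\end{deff}

Cleanness of step $i+1$ is an event of $\F_{i+1}$. It implies that $m(b^*)=m(x^*)=\beta$ and that state $i+1$ is firm.

\begin{lemma}\label{Lstep}
Given $\F_i$, step $i+1$ fails to be clean with probability at most $CG_i^{-1/2}$. For $s=\pm$, uniformly for $\theta$ in compact subsets of $(-\infty,2/5]$,
\begin{equation}\label{step}
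\E\big[(G_{i+1}/G_i)^\theta;\,s_{i+1}=s\,\big|\,\F_i\big]=\frac1{(1-\theta)(2-\theta)}+O(G_i^{-1/4}),
\end{equation}
and this remains true if the expectation is restricted to clean steps. Moreover, for $y\ge G_i$,
\begin{equation}\label{last}
\P(s_{i+1}=s,\ G_{i+1}>y\mid\F_i)\ge cG_i/y .
\end{equation}
\end{lemma}

\begin{proof}
We work conditionally on $\F_i$, and write $G=G_i$ and $\gamma=\sqrt G$. Put $M^\pm:=\beta^\pm+d_i$, $M:=\min(M^+,M^-)$, and $G':=\beta+D^{s_{i+1}}(\beta)$. Then $G\le M\le G'\le G_{i+1}$. The variables $M^\pm$ are independent, and by \eqref{ruin},
\begin{equation}\label{tailM}
\P(M^\pm>y)=\frac Gy\big(1+O(1/G)\big),\qquad y\ge G.
\end{equation}
The same holds with a weak inequality. Let $\mathcal H$ be generated by the potential on both sides up to the first passages below $-d_i$. The strong Markov property and \eqref{ruin} give, for $y\ge M$,
\begin{equation}\label{tailG}
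\P(G'>y\mid\mathcal H)=\frac My\big(1+O(1/G)\big),\qquad\P(G_{i+1}>y\mid\mathcal H)\le\frac{CM}y.
\end{equation}
For the second bound, note that on one of the two sides the potential must go from its first value below $-d_i$ to below $m_{i+1}-y$ without exceeding $m_{i+1}$. It follows that $\E(G_{i+1}/G)^{4/5}\le C$.

By \eqref{ruin}, the property in (b) holds on both sides, except with probability $C\gamma/G$. If it does, a failure of (a) implies $|M^+-M^-|\le\gamma$. This has probability at most $C\gamma/G$ by \eqref{tailM}. The first part of (c) can fail only if, beyond $r^{s_{i+1}}(\beta)$, the potential goes below $-d_i$ before exceeding $\beta+\gamma$. Given $\mathcal H$, this has probability at most $C\gamma/G$. The second part of (c) fails with probability at most $CG^{-4/5}$. This proves the first claim.

Integrating the tails in \eqref{tailG} and \eqref{tailM} yields
\begin{align*}
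\E[(G'/G)^\theta;s_{i+1}=s]&=\frac{1+O(1/G)}{1-\theta}\,\E\big[(M^s/G)^{\theta-1}\big]\\
&=\frac1{(1-\theta)(2-\theta)}+O(1/G).
\end{align*}
On a clean step $G_{i+1}=G'+\gamma$. The other steps contribute $O(G^{-1/4})$, by the Cauchy--Schwarz inequality. This gives \eqref{step}, with or without the restriction. Finally, \eqref{last} follows from \eqref{tailG} and the case $\theta=0$.
\end{proof}

Let $\nu_0:=0$, $\nu_{k+1}:=\min\{i>\nu_k:s_i\ne s_{\nu_k}\}$, and $H_k:=G_{\nu_k}$. The steps $\nu_{k-1}+1,\dots,\nu_k$ form \emph{phase} $k$, which is \emph{clean} if all of them are. Put
\[
\theta_0:=\frac{3-\sqrt5}2<\frac25,\qquad\psi(\theta):=\sum_{j\ge1}\big[(1-\theta)(2-\theta)\big]^{-j}=\frac1{\theta^2-3\theta+1}\quad(\theta<\theta_0).
\]
Sum over the number $j$ of steps in a phase, and apply \eqref{step} to each step. We get, locally uniformly in $\theta<\theta_0$,
\begin{equation}\label{phase}
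\E\big[(H_{k+1}/H_k)^\theta\,\big|\,\F_{\nu_k}\big]=\psi(\theta)+O(H_k^{-1/4}),
\end{equation}
\emph{with or without the restriction that phase $k+1$ be clean}. In particular, this phase fails to be clean with conditional probability at most $CH_k^{-1/4}$. The function $\psi$ is the Mellin transform of the law found for Brownian motion in \cite[Corollary 2]{Ch}.

We shall use two elementary facts. First, $\log\psi(\theta)=3\theta+\frac72\theta^2+O(\theta^3)$ near $0$. Second, for $g>0$,
\begin{equation}\label{legendre}
I(g)=\sup_{\theta<\theta_0}\{\theta-g\log\psi(\theta)\}.
\end{equation}
The supremum is attained at $\theta_g:=\frac32-g-\sqrt{g^2+5/4}$, which is nonnegative if and only if $g\le1/3$.

\subsection{Random walk along clean steps}
We observe the walk at the increasing sequence of clock times $t_i:=\exp(m_i-\gamma_i/2)$. Let $Y_i$ be the smallest power of $2$ larger than $2\gamma_i^8$. Note that $Y_i\ge h$.

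\begin{lemma}\label{Lwalk}
Let $h$ be large. Suppose that $\Q(Y_i)$ holds and that state $i$ is firm. Then
\[
s_iZ(t_i)>0,\qquad G_i/2\le\log\NN(t_i)\le2G_i.
\]
If moreover step $i+1$ is clean, then $\K(t_{i+1})-\K(t_i)=\un_{\{s_{i+1}\ne s_i\}}$.
\end{lemma}

\begin{proof}
Take $\delta$ and $B$ as in $\Q(Y_i)$, so that $2\delta\le\gamma_i$. Since $G_i+\kappa\le Y_i$, the edges $r^\pm(m_i)$ lie in $[-B,B]$. By (Q1) they are not crossed by time $t_i$. Firmness provides an edge $b$ of side $s_i$ with $V(b)=-d_i$ and $m(b)\le m_i-\gamma_i$, whence $T_b\le t_i$. The sign rule gives $s_iZ(t_i)>0$. By (Q2),
\[
e^{G_i-\gamma_i/2-\delta/2}\le\NN(t_i)\le2(2B+1)e^{G_i-\gamma_i/2+\delta/2},
\]
which gives the bounds on $\NN(t_i)$ because $\gamma_i\le\sqrt{G_i}$.

Now let step $i+1$ be clean. Then $G_{i+1}\le\gamma_i^8$, so the edges $r^\pm(m_{i+1})$ lie in $[-B,B]$ and are not crossed by time $t_{i+1}$.

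Suppose that $s_{i+1}=s_i$. By firmness and (a), the edges of side $-s_i$ crossed by time $t_{i+1}$ satisfy $V\ge-d_i+\gamma_i$. The sign rule, applied to $b$, shows that $s_iZ>0$ on $[t_i,t_{i+1}]$.

Suppose that $s_{i+1}=-s_i$. By (b), (Q3) and (Q1), we have $t_i<T_{x^*}=T_{b^*}\le t_{i+1}$. The edges before $x^*$ satisfy $V\ge-d_i+\gamma_i$, so $s_iZ>0$ on $[t_i,T_{x^*})$. The edges of side $s_i$ crossed by time $t_{i+1}$ satisfy $V\ge-d_i>V(b^*)+\gamma_i$, so $s_iZ<0$ on $[T_{b^*},t_{i+1}]$. There is therefore exactly one sign change.
\end{proof}

\section{Proof of the upper bound and of Theorem \ref{T2}}\label{S3}

\subsection{Sketch of the proof}
Each clean phase produces one sign change, and phase $k$ ends at a time close to $e^{H_k}$. Phases that are not clean may produce many sign changes, but they are too rare to remove a significant number. So a small value of $K_N$ forces $H_k$ to grow unusually fast.

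\subsection{Upper bound in Theorem \ref{T1}}
Since $I$ is continuous, it suffices to show that $\P(K_N\le g\lambda)\le e^{-I(g)\lambda+o(\lambda)}$ for $0<g<1/3$. Fix $\e\in(0,1)$, and take $h:=e^{\e\lambda}$ and $k:=\lceil(g+3\e)\lambda\rceil$.

The probability that at least $\e\lambda$ of the first $k$ phases are not clean is at most $2^k(Ch^{-1/4})^{\e\lambda}\le e^{-c\lambda^2}$. Suppose that this does not happen, that $\Q_h$ holds, and that $H_k\le\frac12\log N$. For every clean phase $j\le k$, Lemma \ref{Lwalk} shows that $\NN(t_{\nu_j})\le N$ and that $Z(t_{\nu_j})$ has sign $(-1)^js_0$. At least $k-1-2\e\lambda>g\lambda$ pairs of consecutive phases are both clean. Hence $K_N>g\lambda$.

Let $\theta=\theta_g\in(0,\theta_0)$. By \eqref{ruin}, $\E H_0^\theta\le Ch^\theta$. So \eqref{phase}, Markov's inequality and \eqref{legendre} give
\[
\P\big(H_k>\tfrac12\log N\big)\le Ce^{-\theta\lambda}h^\theta\big(\psi(\theta)+o(1)\big)^k\le e^{-I(g)\lambda+C\e\lambda+o(\lambda)},
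\]
where $C$ does not depend on $\e$. The two other exceptional probabilities decay faster than exponentially in $\lambda$. Letting $\e\to0$ concludes the proof. \qed

\subsection{Proof of Theorem \ref{T2}}
Here $h$ is a fixed large number. Since $H_k\ge k$, \eqref{phase} gives $\frac1k\log\E H_k^\theta\to\log\psi(\theta)$ for $\theta<\theta_0$. Chernoff's bound and the Borel--Cantelli lemma yield
\begin{equation}\label{llnH}
k^{-1}\log H_k\to3\quad\text{a.s.}
\end{equation}
Let $j:=\lfloor k^{1/3}\rfloor$. With probability tending to one, $k^8\le H_j\le e^{4j}$. On this event, for fixed $z\in\R$,
\[
\E\big[(H_k/H_j)^{z/\sqrt k}\,\big|\,\F_{\nu_j}\big]=\big(\psi(z/\sqrt k)+O(k^{-2})\big)^{k-j}=e^{3z\sqrt k+7z^2/2+o(1)}.
\]
Hence $(\log H_k-3k)/\sqrt{7k}$ converges in law to a standard Gaussian variable.

By \eqref{llnH}, $\sum_kH_k^{-1/4}<\infty$ a.s. The conditional Borel--Cantelli lemma shows that all but finitely many phases are clean. Almost surely, $\Q(2^l)$ also holds for all large $l$. Put $N_k:=\NN(t_{\nu_k})$. By Lemma \ref{Lwalk}, there is a finite random integer $k_*$ such that for all large $k$,
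\[
K_{N_k}=k+k_*,\qquad|\log_2N_k-\log H_k|\le\log2.
\]
As $K_N$ is nondecreasing, \eqref{llnH} gives $K_N/\lambda\to1/3$ a.s. For the same reason, if $k=\lambda/3+x\sqrt\lambda+o(\sqrt\lambda)$, then $\P(K_N\le k)$ and $\P(\log H_k\ge\lambda)$ have the same limit. Since $(\lambda-3k)/\sqrt{7k}\to-x\sqrt{27/7}$, the central limit theorem follows. \qed

\section{Proof of the lower bound}\label{S4}

\subsection{Sketch of the proof}
The phases will provide about $(g\wedge\frac13)\lambda$ sign changes. The remaining ones are produced at the very beginning. We build an environment in which the two sides balance exactly, so that $A$, observed at the returns to $0$, is a centered random walk. Imitating this environment on a large fixed interval has a fixed cost. It makes the cost of each further sign change as small as we wish.

\subsection{Balanced environments}

\begin{lemma}\label{Lgreedy}
Let $p,q>0$, and let $a:\N\to[1,\infty)$ satisfy $\log a(x)=o(x)$. For every sufficiently large $\Sigma$, there is a path $U$ from $0$, with steps in $\{p,-q\}$, such that $\sum_{x\ge0}a(x)e^{-U(x)}=\Sigma$. Moreover, the sum $\Sigma_j$ obtained by keeping the first $j$ steps of $U$ and replacing the later ones by $p$ tends to $\Sigma$.
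\end{lemma}

\begin{proof}
Take $\Sigma\ge\Sigma_0$ and put $b:=e^{p+q}-1$. Suppose that $j$ steps have been chosen, and let $\rho_j$ be the contribution of the indices $x>j$ to $\Sigma_j$. Choosing $-q$ as the next step would give $\Sigma_{j+1}=\Sigma_j+b\rho_j$. We do so if this number is at most $\Sigma$, and we choose $p$ otherwise. Thus $\Sigma_j$ is nondecreasing and bounded by $\Sigma$.

A step $p$ decreases $\rho_j$, and after a step $-q$ we have $\rho_{j+1}\le(1+1/b)(\Sigma_{j+1}-\Sigma_j)$. So $\rho_j\to0$ if there are infinitely many steps $-q$. Otherwise $\rho_j$ is eventually the remainder of a convergent series, and again $\rho_j\to0$. There are infinitely many steps $p$, because $a\ge1$ and the sums are bounded. At each of them $\Sigma-\Sigma_j<b\rho_j$. Hence $\Sigma_j\to\Sigma$ and $\Sigma_j-\rho_j\to\Sigma$.
\end{proof}

Fix $p,q>0$ such that $p$ and $-q$ belong to the support of $\xi_0$. Applying the lemma on each side, with $p$ and $q$ exchanged on side $-$, gives a deterministic environment $\omega^*$ such that $\xi_x\in\{p,-q\}$ for all $x$ and
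\begin{equation}\label{bal}
\sum_{x\ge0}w(x)e^{-V(x)}=\sum_{x\le-1}|w(x)|e^{-V(x)}<\infty.
\end{equation}

\subsection{Random walk in a good environment}
Fix $\e\in(0,1/20)$ and let $h:=e^{\e\lambda}$.

\begin{lemma}\label{Lstart}
Let $k_0=k_0(N)$ be nonnegative integers with $k_0=O(\lambda)$. For large $N$, there are $k_0'\in\{k_0,k_0+1\}$ and an event $\mathcal G$ with $\P(\mathcal G)\ge h^{-7}$ such that $\po(\mathcal G)$ is $\F_0$-measurable, state $0$ is firm on $\mathcal G$, and $\K(t_0)=k_0'$ on $\mathcal G\cap\Q_h$.
\end{lemma}

\begin{proof}
Let $Z_j$ be the value of $A$ at the $j$-th return to $0$. Under $P_{\omega^*}$ the walk $S$ is recurrent. By \eqref{CP} and \eqref{bal}, $(Z_j)$ is then a random walk with integrable, centered, nonzero steps. So it is unbounded in both directions. By the theorem of Chung and Fuchs \cite{CF}, it visits every neighborhood of each of its possible values infinitely often. Let $a:=1+f(1)-f(-1)$.

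Fix an integer $l$ such that $2^{-\lceil k_0/l\rceil}\ge1/h$ for large $N$. Consider the event that, within the first $B_0$ steps of $S$, the sequence $(Z_j)$ passes $l$ times from above $a$ to below $-a$, and then visits both $(0,a)$ and $(-a,0)$. For $B_0$ large, its $P_{\omega^*}$-probability exceeds $1/2$. This probability is a polynomial in $(\omega_x)_{|x|\le B_0}$. It therefore exceeds $1/2$ on a set $\mathcal U$ of environments that has positive probability and depends only on these coordinates.

Let $\omega\in\mathcal U$, and suppose that $Z_j\in[-a,a]$ at some stopping time. With conditional probability at least $1/2$, the walk then produces $l$ sign changes and comes back to $0$ with $A\in[-a,a]$, without leaving $[-B_0,B_0]$. Indeed, one of the two final visits above has this property. Each excursion produces at most one sign change. So with probability at least $1/h$, the walk is at $0$ with exactly $k_0$ sign changes at some time before it leaves $[-B_0,B_0]$. Call $\tau$ the first such time; $\tau=0$ if $k_0=0$.

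We say that $\omega\in\mathcal U$ is \emph{good} if:
\begin{itemize}
\item beyond $-B_0-1$, the potential exceeds $h$ before going below $V(-B_0-1)$;
\item beyond $B_0$, it goes below $-h$, at an edge $b\le h^3$, before exceeding $V(B_0)$;
\item $D^+(h-\sqrt h)=D^+(h)\le h^2-h$.
\end{itemize}
By \eqref{ruin} and \eqref{conf}, each of the first two conditions has conditional probability at least $c/h$. Given these, the third has probability $1-O(h^{-1/2})$. In a good environment $D^-(h)\le C$ and $m(b)\le C$, and state $0$ is firm with $s_0=+$.

Consider the event that $\omega$ is good, that $\tau$ exists, and that the excursion starting at $\tau$ crosses $b$. The last condition has quenched probability $\omega_0/R_b\ge ch^{-3}$. So this event has probability at least $ch^{-6}$. On its intersection with $\Q_h$, (Q1) and the sign rule show that $T_b<t_0$ and that $Z>0$ on $[T_b,t_0]$. Thus $\K(t_0)=k_0+1$ if $\tau>0$ and $A_\tau\le0$, and $\K(t_0)=k_0$ otherwise. We take for $\mathcal G$ the more likely of these two parts of the event. It involves the walk only until the first crossing of $b$, and until then the walk stays in $[-B_0,b]$. Hence $\po(\mathcal G)$ is $\F_0$-measurable.
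\end{proof}

\subsection{Lower bound in Theorem \ref{T1}}
Let $g_1:=g\wedge\frac13$. Apply Lemma \ref{Lstart} with $k_0:=(k_N-1-\lfloor\lambda/3\rfloor)^+$, and put $k:=k_N-k_0'$. Then $k\sim g_1\lambda$.

We use the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} in the following form. Suppose that $\zeta_k\ge0$ and that $\frac1k\log\E e^{\theta\zeta_k}\to\log\psi(\theta)$ for all $\theta<\theta_0$. Since $\log\psi$ is smooth and tends to $+\infty$ at $\theta_0$, every open set $O$ and every $x\in O$ satisfy
\[
\liminf_{k\to\infty}\frac1k\log\P(\zeta_k/k\in O)\ge-\sup_{\theta<\theta_0}\{\theta x-\log\psi(\theta)\}.
\]
By \eqref{phase}, the first $k$ phases are clean with conditional probability $1-o(1)$ given $\F_0$. Conditionally on $\F_0$ and on this event, $\zeta_k=\log(H_k/H_0)$ satisfies the above hypothesis, uniformly. Take $x=(1-4\e)/g_1$ and use \eqref{legendre}. Given $\F_0$, the event
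\begin{equation}\label{Ephases}
\text{phases $1,\dots,k$ are clean},\qquad(1-5\e)\lambda<\log(H_k/H_0)<(1-3\e)\lambda
\end{equation}
then has probability at least $\exp\big(-\lambda I(g_1/(1-4\e))-o(\lambda)\big)$.

On $\mathcal G$ we have $h\le H_0\le h^2$, so \eqref{Ephases} implies $e^{(1-4\e)\lambda}\le H_k\le e^{(1-\e)\lambda}$. With $i:=\nu_k$, we finally require that step $i+1$ be clean, that $s_{i+1}=s_i$, and that $G_{i+1}>2\log N$. By Lemma \ref{Lstep}, this has conditional probability at least
\[
cH_k/\log N-CH_k^{-1/2}\ge ce^{-4\e\lambda}.
\]

If all these events and $\Q_h$ occur, Lemma \ref{Lwalk} gives
\[
\K(t_i)=\K(t_{i+1})=k_0'+k=k_N,\qquad\NN(t_i)\le N\le\NN(t_{i+1}),
\]
so that $K_N=k_N$. Since $\po(\mathcal G)$ is $\F_0$-measurable, the probabilities multiply:
\[
\P(K_N=k_N)\ge\exp\Big(-\lambda I\Big(\frac{g_1}{1-4\e}\Big)-11\e\lambda-o(\lambda)\Big)-\P(\Q_h^c).
\]
The last term is negligible. Letting $\e\to0$ completes the proof of Theorem \ref{T1}. \qed

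\section{Proof of Theorem \ref{T3}}\label{S5}

\subsection{Sketch of the proof}
In this section $\xi_0$ has a bounded, Riemann integrable density $\phi$. Changing $\xi_0$ only changes the relative frequency of left and right excursions. Integrating over $\xi_0$ therefore turns the mean number of sign changes into a one-point probability, which we estimate by a local limit theorem. The upper deviations are then bounded from above by Markov's inequality. They are bounded from below by tuning $\xi_0$ so that the two sides almost balance.

\subsection{The mean}
Write
\[
Z(t)=X^+(t)-X^-(e^{\xi_0}t),\qquad X^+(t):=\sum_{x\ge0}w(x)L_x(t).
\]
Right and left excursions occur at rates $1$ and $e^{\xi_0}$. So under $\po$, $X^+$ and $X^-$ are independent compound Poisson processes of rate $1$. Their laws depend only on $(\omega_x)_{x\ge1}$ and on $(\omega_x)_{x\le-1}$ respectively. Hence $X^+$, $X^-$ and $\xi_0$ are independent under $\P$. Define
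\[
v^\pm(y):=\inf\{v\in\R:X^\pm(e^v)\ge e^y\}.
\]

\begin{lemma}\label{Lllt}
Let $F$ be the distribution function of the uniform law on $[0,1]$. For large $y$,
\begin{equation}\label{crude}
\sup_v\big|\P(v^\pm(y)\le v)-F(v/y)\big|\le Cy^{-0.99}.
\end{equation}
For fixed $a<b$, as $u\to\infty$, uniformly in $y\in[u+u^{1/3},u^2]$,
\begin{equation}\label{llt}
\P\big(u+a<v^\pm(y)\le u+b\big)=\frac{b-a}y+o(1/u).
\end{equation}
\end{lemma}

This is proved in Section \ref{S6}. Uniform variables already appear in the limit law of the logarithm of the local time, due to Hu and Shi \cite{HS}; here we need the local statement \eqref{llt}.

Put $y(u):=\log X^+(e^u)$ and $v(u):=v^-(y(u))$. Almost surely the two terms of $Z$ have no common jump. So $Z$ passes from $(0,\infty)$ to $(-\infty,0]$ at time $e^u$ if and only if $v(u)-u=\xi_0$. We call such a time a \emph{downcrossing}. The functions $y(\cdot)$ and $v(\cdot)$ are step functions, independent of $\xi_0$. Given these functions, an interval $J$ on which both are constant contains a downcrossing with probability $\int_J\phi(v(u)-u)\,du$, and it never contains two. Consequently, for $m>0$ and $\bar y\le\infty$,
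\begin{multline}\label{kac}
\E\,\#\{\text{downcrossings }e^u:\ 0<u\le m,\ y(u)\le\bar y\}\\
=\int_0^m\E\big[\phi(v(u)-u);\,y(u)\le\bar y\big]\,du.
\end{multline}

Fix $\e\in(0,1)$. We claim that, uniformly in $\bar y\in[u^{1+\e},\infty]$,
\begin{equation}\label{onepoint}
\E\big[\phi(v(u)-u);\,y(u)\le\bar y\big]\sim\frac1{2u}\qquad(u\to\infty).
\end{equation}
Since $\phi$ is Riemann integrable with compact support, it suffices to prove this for $\phi=\un_{(a,b]}/(b-a)$.

If $y(u)<u+u^{1/3}$ and $v(u)>u+a$, then $v^+(u+u^{1/3})>u$ and $v^-(u+u^{1/3})>u+a$. By \eqref{crude} and independence, this has probability $O(u^{-4/3})$. Likewise, the event $\{y(u)>u^2,\ v(u)\le u+b\}$ has probability $O(u^{-2})$. In the remaining range we condition on $y(u)$ and apply \eqref{llt}. The left side of \eqref{onepoint} becomes
\[
\E\big[1/y(u);\ u+u^{1/3}\le y(u)\le u^2\wedge\bar y\big]+o(1/u).
\]
By \eqref{crude}, $u/y(u)$ converges in law to a uniform variable on $[0,1]$, whose mean is $1/2$. This proves \eqref{onepoint}.

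Upcrossings and downcrossings alternate, and $\E\K(1)<\infty$. So \eqref{kac} and \eqref{onepoint} give
\begin{equation}\label{meanclock}
\E\K(e^m)\sim\log m\qquad(m\to\infty).
\end{equation}
The number of excursions marked in $[0,N]$ is, under $\po$, Poisson with mean at least $N$. Each excursion has length at least $2$. Hence
\[
\E K_N\le\E\K(N)+N\,\P(\NN(N)<N)=(1+o(1))\lambda.
\]

Conversely, a downcrossing $e^u$ corresponds to an integer $n$ with $A_n>0\ge A_{n+1}$. Since $S_k\ne0$ for odd $k$,
\[
n\le2\sum_{k\le n}|f(S_k)|<4X^+(e^u).
\]
So this downcrossing is counted in $K_N$ as soon as $y(u)\le\bar y:=\log(N/4)$. Applying \eqref{kac} and \eqref{onepoint} with $m=\bar y^{1/(1+\e)}$ gives $\E K_N\ge(1+o(1))\lambda/(1+\e)$. Thus $\E K_N\sim\lambda$. \qed

\subsection{Upper deviations: upper bound}
Let $1/3<g'<g$, $k:=\lfloor g'\lambda\rfloor$ and $h:=\lambda^{10}$. By \eqref{phase} with a small negative $\theta$, $\P(H_k<2\log N)\le e^{-c\lambda}$. Except with probability $O(\lambda h^{-1/4})=O(\lambda^{-3/2})$, the first $k$ phases are clean, $G_0\le h^2$, and $\Q_h$ holds. Outside these exceptional events, state $1$ is firm and $\log t_1\le G_1\le h^4$. Lemma \ref{Lwalk} then gives
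\[
K_N\le\K(t_{\nu_k})\le\K(e^{h^4})+k.
\]
By \eqref{meanclock} and Markov's inequality, $\P(K_N\ge g\lambda)\le C(\log\lambda)/\lambda$. \qed

\subsection{Upper deviations: lower bound}\label{Stune}
It suffices to prove that for every $\eta\in(0,1/10)$ and all large $k$,
\begin{equation}\label{poly}
\P(K_{k^3}\ge k)\ge k^{-1-5\eta},
\end{equation}
and to take $k=\lceil g\lambda\rceil$. Let $\ell:=\log k$.

\smallskip\noindent\textbf{First step: the environment.}
For $x\ge0$, put $V^+(x):=V(x)$, $w^+(x):=w(x)$, $V^-(x):=V(-1-x)-V(-1)$ and $w^-(x):=|w(-1-x)|$. The walks $V^\pm$ and the variable $\xi_0$ are independent. Let $r_\pm$ be the first passage time of $V^\pm$ above $4\ell$, and
\[
\Sigma^\pm:=\sum_{0\le x<r_\pm}w^\pm(x)e^{-V^\pm(x)}.
\]
There is an open interval $J$ on which $\phi\ge c$. Choose large numbers $\Sigma_*^\pm$ with $\log(\Sigma_*^+/\Sigma_*^-)\in J$. We claim that for any fixed $\e>0$, with probability $k^{-o(1)}$, both sides satisfy
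\begin{equation}\label{box}
|\Sigma^\pm-\Sigma^\pm_*|\le\e,\qquad r_\pm\le\ell^3,\qquad\max_{x\le x'\le r_\pm}\big(V^\pm(x)-V^\pm(x')\big)\le\eta\ell+C.
\end{equation}

We treat side $+$; the other is identical. By Lemma \ref{Lgreedy}, there is a path $U$ with steps in $\{p,-q\}$, all equal to $p$ from some point on, whose weighted sum is within $\e/2$ of $\Sigma_*^+$. We require three things:
\begin{itemize}
\item $V^+$ is close to $U$ on a large fixed interval;
\item its next $\lceil\sqrt\ell\rceil$ steps exceed $p/2$;
\item it then climbs above $4\ell$ in successive stages of height $\eta\ell$, and never goes below the starting level of the current stage.
\end{itemize}
By \eqref{ruin}, this has probability at least $e^{-C\sqrt\ell}(c/\ell)^{4/\eta+1}=k^{-o(1)}$. By \eqref{conf}, adding the condition $r_+\le\ell^3$ removes a probability of at most $2k^{-c}$. The second part contributes at most $\e/8$ to $\Sigma^+$ if the fixed interval is large enough. The third part contributes at most $C\ell^3\exp(\ell^{o(1)}-p\sqrt\ell/2)=o(1)$. This proves the claim.

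Let $\mu:=\omega_0(\Sigma^+-e^{\xi_0}\Sigma^-)$. For small $\e$, \eqref{box} places $\log(\Sigma^+/\Sigma^-)$ in a fixed compact subset of $J$. Integrating over $\xi_0$, we see that \eqref{box} and $|\mu|\le k^{-1-4\eta}$ hold together with probability at least $k^{-1-4\eta-o(1)}$.

\smallskip\noindent\textbf{Second step: the walk.}
Fix such an environment, and let $n:=\lceil k^{2+6\eta}\rceil$. Remove the two edges $r_+$ and $-1-r_-$, so that the walk is reflected. The first $n$ excursions of the original and reflected walks can be coupled to agree, except with probability $Cne^{-4\ell}=o(1)$. We work with the reflected walk.

Its excursion sums $\zeta_1,\zeta_2,\dots$ are i.i.d.\ with mean $\mu$. Their variance $\sigma^2$ is at least $1/2$, because $|\zeta_j|\ge1$. For $1\le x\le r_+$, the mean time to go from $x$ to $x-1$ is $1+2\sum_{x\le x'<r_+}e^{V(x-1)-V(x')}$, and similarly on the left. By \eqref{box}, the mean hitting time of $0$ is at most $k^{\eta+o(1)}$ from every site. So the excursion lengths have exponential tails on this scale. Since $|f|\le k^{o(1)}$ on the sites involved, $E_\omega|\zeta_1|^3\le k^{6\eta}$, and $\max_{j\le n}|\zeta_j|\le k^{2\eta}$ with probability $1-o(1)$. On the latter event, the first $n$ excursions last at most $2nk^{2\eta}\le k^3$ steps.

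Let $Z_j:=\zeta_1+\dots+\zeta_j$. Put $e_j:=1$ if $Z_j>0$ and $e_j:=-1$ otherwise. The quantity $|Z_j|-|Z_{j-1}|-e_{j-1}\zeta_j$ vanishes unless $e_j\ne e_{j-1}$, and it is always at most $2|\zeta_j|$. If $K$ denotes the number of sign changes during the first $n$ excursions, this discrete Tanaka formula gives
\[
2(K+1)\max_{j\le n}|\zeta_j|\ \ge\ -\sum_{j\le n}e_{j-1}(\zeta_j-\mu)-n|\mu|.
\]
The sum is a martingale whose increments have conditional variance $\sigma^2$. Its Lyapunov ratio is $O(k^{6\eta}/\sqrt n)=o(1)$. By the martingale central limit theorem \cite[Corollary 3.1]{HH}, it is less than $-\sigma\sqrt n$ with probability at least $1/7$ for large $k$. Also $n|\mu|=o(\sqrt n)$. So $K\ge ck^{1+\eta}\ge k$ with probability at least $1/8$, uniformly over our environments. This proves \eqref{poly}, and Theorem \ref{T3}. \qed

\begin{rem}\label{Ratoms}
Let $\xi_0$ be uniform on $\{-\kappa,0,\kappa\}$, and let $f(x)=x$. With probability $3^{-2r-1}$, we have $\xi_0=0$ and $\xi_x=-\xi_{-x}=\kappa$ for $1\le x\le r$. Then $\mu=0$ by symmetry, and the second step applies with $r_\pm=r$ and $n=\lfloor e^{\kappa r}/r\rfloor$. With probability bounded below, it gives $n^{1/2-o(1)}$ sign changes within $n^{1+o(1)}$ steps. Therefore
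\[
\E K_N\ge N^{\frac12-\frac{\log9}\kappa-o(1)},
\]
which is a positive power of $N$ when $\kappa>\log81$. Theorems \ref{T1} and \ref{T2} still apply to this law.
\end{rem}

\section{Proofs of Lemmas \ref{LQ} and \ref{Lllt}}\label{S6}

\subsection{Proof of Lemma \ref{LQ}}
The condition on the oscillation fails with probability at most $4e^{-cY}$, by \eqref{conf}. For the other conditions we fix $\omega$ and an edge $x\in[-B,B]$, and we use \eqref{CP}. Let $z:=e^{\delta/8}$.

The variable $T_x/R_x$ is standard exponential, so it lies in $[1/z,z]$ except with probability $2/z$. Since $e^{m(x)}\le R_x\le(B+1)e^{m(x)}$, this implies (Q1).

For (Q2) we use Doob's inequality for reverse martingales: the supremum of the running means of nonnegative i.i.d.\ variables exceeds $z$ times their expectation with probability at most $1/z$. The same inequality holds for $L_x(t)/t$, and gives the upper bound.

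For the lower bound, let $T^{(j)}$ and $\chi_j$ be the time and the size of the $j$-th jump of $L_x$, and let $\bar\chi:=R_xe^{-V(x)}$. We have $\po(\chi_1\le a\bar\chi)\le a$ for all $a>0$, hence $E_\omega(\bar\chi/\chi_1)^{1/2}\le2$. Except with probability $3/z$, we thus have for all $j\ge1$
\[
T^{(j)}\le jzR_x,\qquad\frac1j\sum_{i\le j}(\bar\chi/\chi_i)^{1/2}\le z.
\]
By Jensen's inequality, the second bound implies $\sum_{i\le j}\chi_i\ge j\bar\chi/z^2$. If $T^{(j)}\le t<T^{(j+1)}$, then $t\le2jzR_x$, and so
\[
L_x(t)\ge\frac{te^{-V(x)}}{2z^3}\ge te^{-V(x)-\delta/2}.
\]

Finally, for $x$ and $x'$ as in (Q3), $\po(T_{x'}\ne T_x)=1-R_x/R_{x'}\le Be^{-\delta}$. A union bound gives $\P(\Q(Y)^c)\le4e^{-cY}+CB^2e^{-\delta/8}$, which proves the lemma. \qed

\subsection{Proof of Lemma \ref{Lllt}}
Our assumptions are invariant under reflection, so we only treat $X:=X^+$. We drop the superscript $+$.

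\smallskip\noindent\textbf{First step: proof of \eqref{crude}.}
Take $Y:=4y$. Let $v\ge2\delta$ and $d\ge0$ satisfy $v+d\le2y$. On $\Q(Y)$,
\begin{equation}\label{sandwich}
\begin{aligned}
D(v-\delta)>d\ &\Longrightarrow\ X(e^v)\ge e^{v+d-\delta},\\
D(v+\delta)\le d\ &\Longrightarrow\ X(e^v)\le e^{v+d+\delta}.
\end{aligned}
\end{equation}
Indeed, in the first case, the first edge with $V<-d$ lies in $[0,B]$ and is crossed by time $e^v$. In the second case, $r(v+\delta)$ lies in $[0,B]$ and is not crossed by time $e^v$. Both conclusions then follow from (Q2).

For $2\delta\le v\le y-2\delta$, apply the first implication with $d=y-v+\delta$ and the second with $d=y-v-2\delta$. By \eqref{ruin}, $\P(X(e^v)\ge e^y)=v/y+O(\delta/y)$. Monotonicity in $v$ gives \eqref{crude}.

\smallskip\noindent\textbf{Second step: smoothing.}
Let $\ell:=\lfloor u^{1/4}\rfloor$, and let $\Pi$ be an independent Poisson process of rate $1$. Let $\widehat X(t)$ be the sum of the weights $w(x)$ over all outward crossings made during the first $\Pi(t)$ excursions of $S$ to the right of the site $\ell$. Then $\widehat X$ is the analogue of $X$ for the potential $\widehat V:=V(\ell+\cdot)-V(\ell)$ and the weights $w(\ell+\cdot)$. It is independent of $V(\ell)$. We define $\widehat D$ and $\widehat v(y)$ accordingly. The first step applies to them, since it only used that the weights are at least $1$ and that their sum over $[0,B]$ is at most $e^{\delta/2}$.

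We claim that for fixed $a'<b'$,
\begin{equation}\label{smooth}
\P\big(u+a'<V(\ell)+\widehat v(y)\le u+b'\big)=\frac{b'-a'}y+o(1/u).
\end{equation}
Let $\varphi_\ell$ be the centered Gaussian density of variance $\ell\,\E\xi_0^2$. Since $\xi_0$ has a bounded density and a finite third moment, the density of $V(\ell)$ differs from $\varphi_\ell$ by $O(1/\ell)$, uniformly \cite[Chapter VII, Theorem 15]{Pe}. Replace $V(\ell)$ in \eqref{smooth} by a variable of density $\varphi_\ell$. On $\{|\widehat v(y)-u|\le\sqrt\ell\log u\}$, the resulting error is $O(\ell^{-1/2}y^{-1}\log u)$, by \eqref{crude}. On the complement it is $O(e^{-c\log^2u})$, by Hoeffding's inequality. Next, for $z=u+O(1)$, integration by parts and \eqref{crude} give
\[
\E\varphi_\ell(z-\widehat v(y))=\frac1y\int_0^y\varphi_\ell(z-v)\,dv+O(y^{-0.99}\ell^{-1/2})=\frac1y+o(1/u),
\]
because $y-u\ge u^{1/3}$ is much larger than $\sqrt\ell$. This proves \eqref{smooth}.

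\smallskip\noindent\textbf{Third step: comparison of $X$ and $\widehat X$.}
Call an event \emph{negligible} if its probability decays faster than every power of $u$. Fix $\eta\in(0,(b-a)/4)$. Let $t\in\{e^{u+a},e^{u+b}\}$ and $t':=te^{-V(\ell)}$.

Since $R_\ell\le(\ell+1)e^{\kappa\ell}$, Chebyshev's inequality and \eqref{CP} show that $\Pi(e^{-\eta}t')\le L_\ell(t)\le\Pi(e^\eta t')$ outside a negligible event. The edges $0\le x<\ell$ contribute to $X(t)$ a quantity of mean at most $te^{\kappa\ell+o(\ell)}$. So, outside a negligible event,
\begin{equation}\label{comp}
\widehat X(e^{-\eta}t')\le X(t)\le\widehat X(e^\eta t')+te^{2\kappa\ell}.
\end{equation}

Let $\mathcal B:=\{\widehat D(u/2)\le4\kappa\ell\}$. Off $\mathcal B$, consider the first edge with $\widehat V<-4\kappa\ell$. By \eqref{conf}, the sum of $e^{\widehat V}$ up to this edge is at most $u^3e^{u/2}$, outside a negligible event. The number of its crossings counted in $\widehat X(e^{2\eta}t')-\widehat X(e^\eta t')$ has quenched mean at least $\eta te^{3\kappa\ell}$. By \eqref{CP} and Chebyshev's inequality, this number exceeds $te^{2\kappa\ell}$, outside a negligible event. Then \eqref{comp} yields $X(t)\le\widehat X(e^{2\eta}t')$.

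Write $\widetilde v:=V(\ell)+\widehat v(y)-u$. Off $\mathcal B$ and a negligible event, we have shown that
\begin{equation}\label{incl}
\{a+2\eta<\widetilde v\le b-\eta\}\subset\{a<v(y)-u\le b\}\subset\{a-\eta<\widetilde v\le b+2\eta\},
\end{equation}
where $v(y)$ stands for $v^+(y)$.

\smallskip\noindent\textbf{Fourth step: the event $\mathcal B$.}
We have $te^{2\kappa\ell}\le e^y/2$ for large $u$. By \eqref{comp}, outside a negligible event, each of the three events in \eqref{incl} implies
\[
\widehat X(e^{u-2\kappa\ell})<e^y\le2\widehat X(e^{u+2\kappa\ell}).
\]
Here $\delta=o(\ell)$, because $y\le u^2$. With $\ell':=3\kappa\ell$, \eqref{sandwich} then implies
\begin{equation}\label{two}
\widehat D(u-\ell')\le y-u+\ell',\qquad\widehat D(u+\ell')>y-u-\ell'.
\end{equation}
On $\mathcal B$, the depth reached before the first passage above $u/2$ is less than $y-u-\ell'$. Apply the Markov property at this passage, and \eqref{ruin}. Conditionally on $\mathcal B$, the nested events
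\[
\{\widehat D(u-\ell')>y-u+\ell'\}\subset\{\widehat D(u+\ell')>y-u-\ell'\}
\]
both have probability $u/(2y)+O(\ell/y)$. Their difference is the event \eqref{two}. Since $\P(\mathcal B)\le C\ell/u$, the intersection of $\mathcal B$ with \eqref{two} has probability $O(\ell^2/u^2)=o(1/u)$.

Combining this with \eqref{smooth} and \eqref{incl} gives
\[
\Big|\P\big(u+a<v^+(y)\le u+b\big)-\frac{b-a}y\Big|\le\frac{3\eta}u+o(1/u),
\]
uniformly in $y\in[u+u^{1/3},u^2]$. As $\eta$ is arbitrary, \eqref{llt} follows. \qed

\begin{thebibliography}{99}

\bibitem{AS} Aurzada, F. and Simon, T.: Persistence probabilities and exponents. In: {\it L\'evy Matters V}, Lecture Notes in Math. {\bf 2149}, Springer, Cham, 2015.

\bibitem{BBT} Berger, Q., B\'ethencourt, L. and Tardif, C.: Persistence problems for additive functionals of one-dimensional Markov processes. arXiv:2304.09034.

\bibitem{BMS} Bray, A. J., Majumdar, S. N. and Schehr, G.: Persistence and first-passage properties in non-equilibrium systems. {\it Adv. Phys.} {\bf 62} (2013), 225--361.

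\bibitem{Ch} Cheliotis, D.: Diffusion in random environment and the renewal theorem. {\it Ann. Probab.} {\bf 33} (2005), 1760--1781.

\bibitem{CF} Chung, K. L. and Fuchs, W. H. J.: On the distribution of values of sums of random variables. {\it Mem. Amer. Math. Soc.} {\bf 6} (1951).

\bibitem{DZ} Dembo, A. and Zeitouni, O.: {\it Large Deviations Techniques and Applications}, second edition. Springer, New York, 1998.

\bibitem{D} Devulder, A.: Persistence of some additive functionals of Sinai's walk. {\it Ann. Inst. H. Poincar\'e Probab. Stat.} {\bf 52} (2016); arXiv:1402.2267.

\bibitem{FLM} Fisher, D. S., Le Doussal, P. and Monthus, C.: Random walks, reaction-diffusion, and nonequilibrium dynamics of spin chains in one-dimensional random environments. {\it Phys. Rev. Lett.} {\bf 80} (1998), 3539; arXiv:cond-mat/9710270.

\bibitem{HH} Hall, P. and Heyde, C. C.: {\it Martingale Limit Theory and Its Application}. Academic Press, New York, 1980.

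\bibitem{HS} Hu, Y. and Shi, Z.: The local time of simple random walk in random environment. {\it J. Theoret. Probab.} {\bf 11} (1998), 765--793.

\bibitem{Kac} Kac, M.: On the average number of real roots of a random algebraic equation. {\it Bull. Amer. Math. Soc.} {\bf 49} (1943), 314--320.

\bibitem{LMF} Le Doussal, P., Monthus, C. and Fisher, D. S.: Random walkers in one-dimensional random environments: exact renormalization group analysis. {\it Phys. Rev. E} {\bf 59} (1999), 4795--4840.

\bibitem{Pe} Petrov, V. V.: {\it Sums of Independent Random Variables}. Springer, Berlin, 1975.

\bibitem{Si82} Sinai, Ya. G.: The limiting behavior of a one-dimensional random walk in a random medium. {\it Theory Probab. Appl.} {\bf 27} (1982), 256--268.

\bibitem{Si92} Sinai, Ya. G.: Distribution of some functionals of the integral of a random walk. {\it Theoret. and Math. Phys.} {\bf 90} (1992), 219--241.

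\bibitem{Sol} Solomon, F.: Random walks in a random environment. {\it Ann. Probab.} {\bf 3} (1975), 1--31.

\bibitem{Z} Zeitouni, O.: Random walks in random environment. In: Lecture Notes in Math. {\bf 1837}, Springer, Berlin, 2004.

\end{thebibliography}
\end{document}
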